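\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{c_{\mathrm T}}

\begin{document}

\title{Luminal gravitational waves in spatially covariant gravity:\\ all derivative orders and general backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Hong found a large class of spatially covariant gravity theories, with up to four derivatives and with parity violation, whose gravitational waves travel at the speed of light in a flat homogeneous and isotropic universe. We obtain the necessary and sufficient condition at every derivative order and for any spatial curvature. We then drop homogeneity and isotropy, working to first order in the couplings. Among the Lagrangians linear in the curvature, with arbitrary dependence on the extrinsic curvature and the acceleration, we find all those free of dispersion on every background. Without explicit dependence on the acceleration, the luminal ones are exactly $X(\sigma_{ij}\sigma^{ij}+R)+Y$ plus the Chern-Simons term, where $\sigma_{ij}$ is the shear and $X,Y$ are functions of the time, the lapse and the expansion. In particular, every combination of the parity-violating operators of Gao and Hong other than Chern-Simons gravity is birefringent on some background. Up to four derivatives, exactly one other parity-violating operator is luminal on all backgrounds.
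\end{abstract}

\maketitle

\section{Introduction}

The joint observation of GW170817 and GRB 170817A showed that the speed $\cT$ of gravitational waves (GWs) equals that of light to a few parts in $10^{15}$ \cite{GRB}. This leaves only a small set of scalar-tensor theories, provided that $\cT=1$ is required to survive changes of the background \cite{CV,EZ,LSYN}. The proviso matters. The waves cross an inhomogeneous universe, and a cancellation that holds on a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) background can fail there \cite{Copeland}.

With parity violation the two helicities generally have different speeds \cite{NK}. Chern-Simons (CS) gravity \cite{JP,AY} is a well-known exception. Gao and Hong \cite{GH} looked for others within spatially covariant gravity \cite{Gao}. For polynomial Lagrangians with at most four derivatives, they derived seven conditions for $\cT=1$ on a flat FLRW background, and they identified four parity-violating operators that satisfy them.

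Later work added the three-dimensional CS term and higher spatial derivatives, and compared the theories with data \cite{ZZW,Gong}. Feng, Fang and Gao \cite{FFG} found a five-coefficient luminal family among the ghost-free parity-violating Lagrangians of Ref.~\cite{HuGao}, which extend those of Ref.~\cite{Cris}. These studies of the speed all assume a flat FLRW background. Linearized operators of any dimension have been classified around Minkowski space \cite{KM}, and Kobayashi \cite{Kob} has developed the geometric optics of CS gravity on general backgrounds. To our knowledge, neither the luminality condition at arbitrary order nor the fate of the other luminal theories away from FLRW has been determined.

This work addresses both questions.
\begin{itemize}
\item First, we treat an arbitrary local Lagrangian on flat, open and closed FLRW backgrounds. Its tensor action is fixed by one function and three polynomials in the curl operator, and the condition $\cT=1$ can be solved in closed form (Result 1). This part is exact.
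\item Second, we allow any background and work to first order in the couplings. We classify the nondispersive and the luminal theories in classes that contain arbitrary functions of the extrinsic curvature, and hence operators of unbounded derivative order (Results 2 and 3). This settles the parity-violating sector up to four derivatives (Result 4), where the operators of Ref.~\cite{GH} reduce to CS gravity. We also exclude the $k^2$ correction to the kinetic term that is allowed in Ref.~\cite{GH} (Result 5).
\end{itemize}

Section~\ref{sec:frame} introduces the theories. In Sec.~\ref{sec:prop} we derive the quadratic actions, and in Sec.~\ref{sec:speed} we solve the conditions on the speed. Section~\ref{sec:con} summarizes the results and their limits. Three algebraic lemmas are proved in the Appendix.

\emph{Notations}: $R_{ij}$ and $\nabla_i$ refer to the spatial metric $h_{ij}$, and spacetime curvatures carry a prefix 4. We write $T\cdot T'=T_{ij}T'^{ij}$, and $\sigma^2$ is the matrix square. $D$ is the derivative with respect to proper time along the normal to the slices. The symbol $\simeq$ means equality of actions up to boundary terms.

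\section{General framework}\label{sec:frame}

\subsection{Spatially covariant theories of gravity}

We consider the action
\begin{equation}
S=\int\dd t\,\dd^3x\,N\sqrt h\,L(t,N,h_{ij},K_{ij},R_{ij},\varepsilon_{ijk},\nabla_i)-\int\dd t\,\vartheta(t)I[h],\label{action}
\end{equation}
where $K_{ij}=(\dot h_{ij}-\pounds_{\vec N}h_{ij})/2N$. The Lagrangian $L$ is a smooth scalar function of its arguments and of finitely many of their spatial derivatives. We use the variables
\begin{equation}
\sigma_{ij}=K_{ij}-\tfrac13Kh_{ij},\qquad r_{ij}=R_{ij}-\tfrac13Rh_{ij},\qquad a_i=\nabla_i\ln N .
\end{equation}
For a symmetric tensor $T$ and a vector $\bm v$, let
\begin{equation}
(\curl T)_{ij}=\varepsilon_{kl(i}\nabla^kT^l{}_{j)},\qquad(\bm v\times T)_{ij}=\varepsilon_{kl(i}v^kT^l{}_{j)} .
\end{equation}
The curl is formally self-adjoint. We set $B=\curl\sigma$ and $C=\curl r$, which is the Cotton tensor.

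In the last term of Eq.~(\ref{action}), $I[h]=\int\mathrm{CS}[\Gamma]$, where $\Gamma^a$ is the spatial spin connection and $\mathrm{CS}[\Gamma]=\Gamma^a\wedge\dd\Gamma^a+\frac13\epsilon_{abc}\Gamma^a\wedge\Gamma^b\wedge\Gamma^c$. Its variation is $\delta I=\int\sqrt h\,C^{ij}\delta h_{ij}$ \cite{DJT}.

Three identities will be used repeatedly:
\begin{align}
\mu(t)\,K^{ij}R_{ij}&\simeq\tfrac12\left(\mu K+\dot\mu/N\right)R,\label{id1}\\
\int\dd t\,\dd^3x\,N\sqrt h\,b(t)\,\sigma\cdot C&\simeq-\tfrac12\int\dd t\,\dot b\,I,\label{id2}\\
c(t,N)\,r\cdot B&\simeq c\,\sigma\cdot C-\partial_N(Nc)\,r\cdot(\bm a\times\sigma).\label{id3}
\end{align}
The first two follow from the time derivatives of $\int\sqrt hR$ and $I$. The third follows from $\curl(f\sigma)=fB+\nabla f\times\sigma$ with $f=Nc$.

\subsection{Comparing with the existing theories}

\subsubsection{Chern-Simons gravity}

The Pontryagin form is the exterior derivative of a three-form. On a slice this three-form is proportional to $\mathrm{Re}\,\mathrm{CS}[\Gamma+iK]$, whose integral is $I-\int\sqrt h\,\sigma\cdot B$. A coupling $f(t)$ to the Pontryagin density is therefore equivalent to
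\begin{equation}
S_{\rm CS}[\vartheta]=\int\dd t\,\vartheta(t)\left(\int\dd^3x\sqrt h\,\sigma\cdot B-I[h]\right),\qquad\vartheta\propto\dot f .\label{SCS}
\end{equation}
This splitting is familiar from the effective theory of inflation \cite{CGNV,BC}.

\subsubsection{Parity-violating terms with up to four derivatives}

We count $K_{ij}$, $a_i$ and $\nabla_i$ as one derivative each, and $R_{ij}$ as two. A parity-odd monomial has one $\varepsilon_{ijk}$, and hence an odd number of spatial derivatives.

With one spatial derivative, only the part $B$ of $\nabla_kK_{ij}$ can be contracted with powers of $K_{ij}$ in a parity-odd way. This gives $\sigma\cdot B$, $K\sigma\cdot B$ and $\sigma^2\cdot B$. With three spatial derivatives and no $K_{ij}$, all monomials vanish. With three spatial derivatives and one $K_{ij}$, we integrate by parts until $K_{ij}$ is undifferentiated. It then multiplies $C$, $\bm a\times r$ or $\bm a\times\nabla\bm a=-\curl(\bm a\bm a)$.

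The general parity-odd Lagrangian with at most four derivatives is thus
\begin{equation}
L_{\rm odd}\simeq(g_0+g_1K)\,\sigma\cdot B+g_2\,\sigma^2\cdot B+b\,\sigma\cdot C+e\,r\cdot(\bm a\times\sigma)+c\,B_{ij}a^ia^j,\label{Lodd}
\end{equation}
with coefficients depending on $t$ and $N$. It includes the unitary-gauge form of the theories in Refs.~\cite{Cris,HuGao,FFG}.

The four luminal operators of Ref.~\cite{GH} are
\begin{equation}
\mathcal O_1=c_1\,\sigma^2\cdot B,\quad\mathcal O_2=c_2\,\sigma^2\cdot B,\quad
\mathcal O_3=c_3\,r\cdot B+\frac{\partial_tc_3}{2N}\sigma\cdot B,\quad
\mathcal O_4=c_4\,\sigma\cdot C+\frac{\partial_tc_4}{2N}\sigma\cdot B .\label{GHops}
\end{equation}
The first two look different in Ref.~\cite{GH}, but in an eigenframe of $\sigma$ both contractions equal $-\sum_{\rm cyclic}(\sigma_2^2-\sigma_3^2)\nabla_1\sigma_{23}$.

\section{Propagation of the gravitational waves}\label{sec:prop}

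\subsection{FLRW backgrounds}

Take $N=N(t)$, $N^i=0$ and $h_{ij}=a^2\bar h_{ik}(e^\gamma)^k{}_j$, where $\bar h_{ij}$ has constant curvature and $\gamma$ is transverse and traceless (TT). Then $\sqrt h$ and $K=3H$ are exactly unperturbed, and $\delta R=O(\gamma^2)$.

On TT tensors $\curl^2=-\nabla^2+R/2$. We expand in eigenmodes, $\curl\gamma=x\gamma$. In flat space $x=sk$, where $k$ is the physical wave number and $s=\pm1$ is the sign of the helicity. With $q^2=x^2-R/6$, the linear perturbations are
\begin{equation}
\sigma=\tfrac12D\gamma,\qquad r=\tfrac12q^2\gamma,\qquad C=\tfrac12xq^2\gamma .
\end{equation}
Along $h\,e^{\lambda\gamma}$, the $\lambda$-derivatives of $\int\sqrt hR$ and $I$ are $-\int\sqrt h\,r\cdot\gamma$ and $\int\sqrt h\,C\cdot\gamma$. Their second-order parts are therefore $-\frac14\int\sqrt h\,q^2|\gamma|^2$ and $\frac14\int\sqrt h\,xq^2|\gamma|^2$.

Now expand $L$ in $\sigma$, $r$ and the spatial derivatives of $\sigma$, $r$ and $R$. The Taylor coefficients are isotropic tensors, built from $h_{ij}$ and at most one $\varepsilon_{ijk}$. The linear terms consequently vanish or are total derivatives.

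A quadratic term can be brought to the form $T\,\nabla\cdots\nabla T'$, with $T,T'\in\{\sigma,r\}$. Commuting two derivatives produces $R$ times a term with two derivatives fewer. Modulo such terms, the expression vanishes if a derivative is contracted with $T$ or $T'$, or if two derivatives are contracted with $\varepsilon_{ijk}$. Only $T\cdot(\nabla^2)^nT'$ and $T\cdot(\nabla^2)^n\curl T'$ remain. By induction on the number of derivatives, to second order in $\gamma$,
\begin{equation}
L\simeq L_0(t,N,K,R)+\sigma\cdot\mathcal A\sigma+\sigma\cdot\mathcal Br+r\cdot\mathcal Cr .\label{normal}
\end{equation}
Here $\mathcal A$, $\mathcal B$ and $\mathcal C$ are polynomials in $\curl$, that is in $x$, whose coefficients are functions of $t,N,K,R$.

The mixed term equals $\frac18\mathcal Bq^2D|\gamma|^2$. We integrate it by parts, using $D(a^3q^2)=Ha^3q^2$. The action of each mode becomes
\begin{gather}
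S_2=\int\dd t\,\frac{Na^3}{2}\left(\mathcal G|D\gamma|^2-q^2\mathcal W|\gamma|^2\right),\label{S2}\\
2\mathcal G=\mathcal A,\qquad2\mathcal W=\partial_RL_0-q^2\mathcal C+\frac{\vartheta}{N}x+\frac12(D+H)\mathcal B .\label{GW}
\end{gather}
As in Ref.~\cite{GH}, we define $\cT^2=\mathcal W/\mathcal G$. General relativity has $\mathcal W=\mathcal G$ for any spatial curvature.

\subsection{General backgrounds}\label{sec:gen}

On a general background we write the action as the Einstein-Hilbert action with Planck mass $M$, plus matter, plus a correction $S_1$ of the form (\ref{action}). We work to first order in $S_1$. The matter is left unspecified, so the background metric and foliation are arbitrary. This extends the requirement of Refs.~\cite{CV,GH} that $\cT=1$ should hold for any expansion history.

By a GW we mean a geometric-optics wave of the unperturbed theory \cite{Isaacson}, with large parameter $\eta$:
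\begin{equation}
u=(\delta h_{ij},\delta N,\delta N^i)=e^{i\eta\theta}\left(u_0+\eta^{-1}u_1+\cdots\right),\qquad u_0=(\gamma_{ij},0,0),\qquad\delta\,{}^4\!R_{\mu\nu}=O(1).\label{wave}
\end{equation}
Here $\dd\theta$ is null, and $\gamma_{ij}$ is traceless and transverse to $\nabla_i\theta$. We write $\eta\nabla_i\theta=k\hat k_i$ and $\eta D\theta=-\omega$. At any point, $\hat k$ and $\gamma$ can be chosen freely. Equation (\ref{wave}) assumes that no other field is resonantly excited. The resonant tensor-scalar mixing studied in Ref.~\cite{Kob} is a separate effect.

Write the second-order part of $S_1$ as $\int N\sqrt h\,u\cdot\mathcal Eu$, with $\mathcal E$ real and formally self-adjoint, and define
\begin{equation}
\Delta=\mathrm{Re}\,(\bar u\cdot\mathcal Eu).
\end{equation}
For the Einstein-Hilbert action and a TT wave of arbitrary frequency, the same expression has leading part $M^2(\omega^2-k^2)|\gamma|^2/8$. The dispersion relation is thus shifted by
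\begin{equation}
\cT^2-1=-\frac{8\Delta}{M^2k^2|\gamma|^2}.\label{shift}
\end{equation}
The imaginary part of $\bar u\cdot\mathcal Eu$ affects the amplitude instead. A term of order $\eta$ in $\Delta$ gives a frequency-independent phase and no time delay.

We call $S_1$ \emph{nondispersive} if $\Delta=O(\eta^2)$, and \emph{luminal} if $\Delta=O(\eta)$, for all waves on all backgrounds. Our necessary conditions use only $u_0$ or waves fixed by symmetry, and our sufficient conditions hold for any $u_1$. They therefore do not depend on how the scalar mode and the matter determine $u_1$.

Two facts will be needed. The first is that $S_{\rm CS}$ is luminal, in agreement with Ref.~\cite{Kob}. Its Euler-Lagrange expression is proportional to \cite{JP,AY}
\begin{equation}
\partial_\alpha f\,\varepsilon^{\alpha\beta\rho(\mu}\,{}^4\nabla_\rho{}^4\!R^{\nu)}{}_\beta+f_{\alpha\beta}\,{}^{*4}\!R^{\beta(\mu\nu)\alpha},\qquad f_{\alpha\beta}={}^4\nabla_\alpha\partial_\beta f .
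\end{equation}
By Eq.~(\ref{wave}), the variation of the first term is $O(\eta)$. The second term contributes at order $\eta^2$ only through the leading Riemann tensor of the wave, on which the dual acts as $\pm i$ for the two helicities. Contraction with $\bar\gamma_{\mu\nu}$ gives a real multiple of $i f^{\alpha\beta}\partial_\alpha\theta\,\partial_\beta\theta\,(|\gamma_{\rm R}|^2-|\gamma_{\rm L}|^2)$. This is imaginary, so $\Delta=O(\eta)$.

For the second fact, call a differential operator \emph{inert} if its principal symbol annihilates $u_0$. Examples are $\delta N$, $\delta K$, $\delta R$ and $\nabla^i\delta B_{ij}$. Consider a term $(\mathcal Du)(\mathcal D'u)$ in the quadratic Lagrangian, where both operators are inert and their orders add up to three. Then $\mathcal D^\dagger\mathcal D'u=O(\eta^2)$, and its leading coefficient is orthogonal to $u_0$. The same holds with $\mathcal D$ and $\mathcal D'$ exchanged. Such a term therefore contributes $O(\eta)$ to $\Delta$.

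\subsection{An exactly decoupled polarization}

Consider the metric
\begin{equation}
\dd s^2=-N^2\dd t^2+A_3^2\dd z^2+(A\,e^{\psi\tau}A)_{ab}\,\dd x^a\dd x^b,\qquad A=\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\quad\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\label{cross}
\end{equation}
where all functions depend on $t$ and $z$. The perturbation $\psi$ is the only metric component that is odd under each of the reflections of $x^1$ and $x^2$. In a parity-even theory it decouples exactly.

Let $H_i=D\ln A_i$, $\sigma_i=H_i-K/3$, $\partial=A_3^{-1}\partial_z$, $\kappa=D\psi/2$ and $\chi=\partial\psi/2$. We first take a Bianchi I background, with $N$ and $A_i$ independent of $z$. In the orthonormal frame $e^{\psi\tau/2}A\,\dd x$, $A_3\dd z$, one has
\begin{gather}
K_{12}=\kappa,\qquad R_{12}=-\partial\chi,\qquad R_{33}=-2\chi^2,\nonumber\\
\nabla_3K_{12}=\partial\kappa,\qquad\nabla_1K_{23}=(H_3-H_2)\chi,\qquad\nabla_2K_{31}=(H_3-H_1)\chi .
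\end{gather}
The second line holds at linear order. The other components of $R_{ij}$ vanish, and the remaining corrections to $K_{ij}$ are $O(\psi^2)$ with no derivatives. Since $B_{11}=\nabla_2K_{31}-\nabla_3K_{12}$ and cyclically,
\begin{equation}
B\cdot B=2(\partial\kappa)^2-6\sigma_3\,\chi\,\partial\kappa+3(\sigma\cdot\sigma)\chi^2 .
\end{equation}

We apply this to
\begin{equation}
L=U(t,N,K_{ij})+F^{ij}(t,N,K_{kl})R_{ij}+\beta(t,N)\,B\cdot B+\beta'(t,N)\,r\cdot r .\label{Leven}
\end{equation}
The perturbation $\kappa$ shifts the eigenvalues $H_{1,2}$ by $\pm\kappa^2/(H_1-H_2)$. Hence $\delta U=\tilde U\kappa^2$ and $\delta F_{12}=p\kappa$, where
\begin{equation}
\tilde U=\frac{\partial U/\partial H_1-\partial U/\partial H_2}{H_1-H_2},\qquad p=\frac{F_1-F_2}{H_1-H_2},
\end{equation}
and the $F_i$ are the eigenvalues of $F^{ij}$. Both expressions extend smoothly to $H_1=H_2$.

The mixed terms add up to $2\mu\chi\,\partial\kappa$, with $\mu=p-3\beta\sigma_3$. Using $\partial\kappa=D\chi+H_3\chi$ and integrating by parts, we find
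\begin{equation}
L^{(2)}\simeq2\beta(\partial\kappa)^2+\tilde U\kappa^2+2\beta'(\partial\chi)^2-\left[2F_3+D\mu+(K-2H_3)\mu-3\beta\,\sigma\cdot\sigma\right]\chi^2,\label{L2}
\end{equation}
up to a mass term.

For $L=U+XR$, with $X=X(t,N,K_{ij})$, we also need backgrounds that depend on $z$. The Gauss equation gives $\delta R=-2\chi^2$ plus second-order terms with fewer derivatives. The principal part is then
\begin{equation}
L^{(2)}=(\tilde U+R\tilde X)\kappa^2-2X\chi^2,\label{L2z}
\end{equation}
where $R$ is the background curvature and $\tilde X$ is defined like $\tilde U$.

\section{Propagation speed of the gravitational waves}\label{sec:speed}

\subsection{Models with $\cT=1$ on all FLRW backgrounds}

At a given time, the values of $N$, $K$, $R$, $DN$ and $DK$ can be chosen independently. The variable $x$ takes infinitely many values, so $\mathcal W=\mathcal G$ is an identity between polynomials. Since $Dx=-Hx$ and $DR=-2HR$,
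\begin{equation}
D\mathcal B=N^{-1}\partial_t\mathcal B+DN\,\partial_N\mathcal B+DK\,\partial_K\mathcal B-H(x\partial_x+2R\partial_R)\mathcal B .
\end{equation}
Nothing else in Eq.~(\ref{GW}) contains $DN$ or $DK$, so their coefficients must vanish. The rest of the condition determines $\mathcal A$.

\medskip\noindent\textbf{Result 1.} \emph{The action (\ref{action}) has $\cT=1$ for both helicities and all wavelengths on every FLRW background if and only if}
\begin{gather}
\partial_N\mathcal B=\partial_K\mathcal B=0,\label{R1a}\\
\mathcal A=\partial_RL_0-\Big(x^2-\frac R6\Big)\mathcal C+\frac{\vartheta}{N}x+\frac12\Big[\frac1N\partial_t+\frac K3\left(1-x\partial_x-2R\partial_R\right)\Big]\mathcal B .\label{R1b}
\end{gather}

The general solution is obtained by choosing $L_0$, $\mathcal C$, $\mathcal B(t,R,x)$ and $\vartheta(t)$ freely and reading Eq.~(\ref{normal}) as a nonlinear Lagrangian. One may add any term that does not contribute to Eq.~(\ref{normal}). For example, every odd $n$ gives a parity-violating solution with $n+4$ derivatives,
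\begin{equation}
c(t,N)\left[r\cdot\curl^nr-\sigma\cdot\left(\curl^{n+2}-\tfrac16R\curl^n\right)\sigma\right].
\end{equation}

In flat space, the kinetic functions compatible with $\cT=1$ are exactly
\begin{equation}
\mathcal G=\mathcal G_0(t,N,K)+\frac{\vartheta_{\rm eff}(t)}{2N}\,x+x^2\,\mathcal G_{\geq2}(t,N,K;x),
\end{equation}
where $\mathcal G_0$, $\vartheta_{\rm eff}$ and the polynomial $\mathcal G_{\geq2}$ are arbitrary. The term linear in $x$, which controls the leading amplitude birefringence, keeps the CS form however many derivatives are allowed.

For the model of Ref.~\cite{GH}, in its notation,
\begin{equation}
\mathcal B=c_3^{(1,2)}+\big(\tfrac23c_6^{(2,2)}+c_8^{(2,2)}\big)K+\big(c_1^{(1,3)}+c_2^{(1,3)}\big)x .
\end{equation}
At $R=0$ and $N=1$, Eq.~(\ref{R1b}) and $\partial_K\mathcal B=0$ give the seven conditions found there. The condition $\partial_N\mathcal B=0$ adds two more, which are invisible when the background lapse is held fixed. One of them requires $c_3+c_4$ in Eq.~(\ref{GHops}) to depend on $t$ alone.

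\subsection{Nondispersive models on general backgrounds}

We now take $S_1$ of the form (\ref{action}) with
\begin{equation}
L=U+XR+P^{ij}r_{ij}+Q^{kij}\nabla_k\sigma_{ij}+w^k\nabla_kK+Z^{ij}\nabla_ia_j+b(t,N)\,\sigma\cdot C .\label{class}
\end{equation}
The coefficients $U,X,P,Q,w,Z$ are arbitrary smooth, rotationally covariant functions of $t,N,K,\sigma_{ij},a_i$. Apart from the last term, this is the most general Lagrangian linear in $R_{ij}$, $\nabla_kK_{ij}$ and $\nabla_ia_j$. It contains Eq.~(\ref{Lodd}) and the Horndeski theory in the unitary gauge.

Suppose that $S_1$ is nondispersive. On flat FLRW, $\mathcal G$ and $\mathcal W$ are linear in $x$, and $\Delta=\frac12k^2(\mathcal G-\mathcal W)|\gamma|^2+O(\eta^2)$. At order $\eta^3$, $DN$ appears only through the term $\frac14x\,\partial_Nb\,DN$ in $\mathcal W$. Hence $b=b(t)$.

By Eqs.~(\ref{id2}) and (\ref{SCS}), the terms with $b$ and $\vartheta$ then combine into $S_{\rm CS}[\vartheta+\dot b/2]$ and a shift of $Q$. Because $S_{\rm CS}$ is luminal, we subtract it and set $b=\vartheta=0$.

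The remaining operator $\mathcal E$ has order at most three. Its third-order part acts on $u_0$ only through
\begin{equation}
\frac{\partial P^{ij}}{\partial\sigma_{mn}}\,\delta\sigma_{mn}\,\delta r_{ij}+\frac{\partial Q^{kij}}{\partial\sigma_{mn}}\,\delta\sigma_{mn}\nabla_k\delta\sigma_{ij},\qquad\delta\sigma\to-\frac{i\omega}2\gamma,\quad\delta r\to\frac{k^2}2\gamma .
\end{equation}
Let $\mathbb V$ be the five-dimensional space of shears. We regard $P=P^{ij}\dd\sigma_{ij}$ and $Q^k=Q^{kij}\dd\sigma_{ij}$ as one-forms on $\mathbb V$, with the other arguments as parameters. Taking the real part selects their exterior derivatives:
\begin{equation}
\Delta=\frac{ik^3}{8}\left(\hat k_j\,\dd Q^j+\dd P\right)(\bar\gamma,\gamma)+O(\eta^2).
\end{equation}

For a right-handed frame $(\bm e_1,\bm e_2,\hat{\bm k})$, define $e_+=(\bm e_1\bm e_1-\bm e_2\bm e_2)/\sqrt2$ and $e_\times=(\bm e_1\bm e_2+\bm e_2\bm e_1)/\sqrt2$. With $\gamma\propto e_++is\,e_\times$, Eq.~(\ref{shift}) gives
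\begin{equation}
\cT^2-1=\frac{sk}{M^2}\left(\hat k_j\,\dd Q^j+\dd P\right)(e_+,e_\times)+O(k^0).\label{master}
\end{equation}
This is the velocity birefringence on an arbitrary background.

Reversing $\hat{\bm k}$ and $\bm e_2$ reverses $e_\times$. The first term in Eq.~(\ref{master}) is even under this change and the second is odd, so they must vanish separately for all frames. Lemma 2 of the Appendix gives $\dd P=0$, and hence $P=\dd\Pi$ for a scalar function $\Pi$.

Lemma 3 gives $\dd Q^k=\dd\sigma_{kj}\wedge v^j$, with unique one-forms $v^j$. Applying $\dd$ yields $\dd\sigma_{kj}\wedge\dd v^j=0$, and Lemma 1 implies $\dd v^j=0$. Writing $v^j=-\dd V^j$, we obtain
\begin{equation}
Q^k=V^j\dd\sigma_{kj}+\dd\varphi^k .\label{Qsol}
\end{equation}
The potentials $\Pi$, $V^j$ and $\varphi^k$ can be constructed by radial integration in $\mathbb V$, which preserves smoothness and covariance.

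The part $\dd\varphi^k$ contributes $\nabla_k\varphi^k\simeq-a_k\varphi^k$ to $L$, up to terms in $\nabla_kN$, $\nabla_kK$ and $\nabla_ka_j$. It can therefore be absorbed into $U$, $w$ and $Z$. Conversely, Eq.~(\ref{Qsol}) and $P=\dd\Pi$ make the order-$k$ term of Eq.~(\ref{master}) vanish, because $e_+$ and $e_\times$ are transverse.

\medskip\noindent\textbf{Result 2.} \emph{A theory in the class (\ref{class}) is nondispersive on all backgrounds if and only if it is equivalent to a CS term (\ref{SCS}) plus}
\begin{equation}
L=U+XR+\frac{\partial\Pi}{\partial\sigma_{ij}}\,r_{ij}+V^j\nabla^k\sigma_{kj}+w^k\nabla_kK+Z^{ij}\nabla_ia_j .\label{R2}
\end{equation}

For Eq.~(\ref{R2}), the third-order symbol vanishes between TT tensors for any $\omega$ and $k$. In a nondispersive theory of this class, the CS term is thus the only source of a helicity-dependent kinetic term of third order.

\subsection{Models with $\cT=1$ on general backgrounds}

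We next require the frequency-independent part of $\cT-1$ to vanish as well. As in the model of Ref.~\cite{GH}, we omit explicit dependence on $a_i$ and take
\begin{equation}
L=U+F^{ij}R_{ij}+Q^{kij}\nabla_kK_{ij}+b_1(t,N)\,r\cdot B+b_2(t,N)\,\sigma\cdot C,\label{class2}
\end{equation}
where $U$, $F$ and $Q$ are arbitrary smooth covariant functions of $t$, $N$ and $K_{ij}$. The term with $\vartheta$ is still allowed.

By Eq.~(\ref{id3}), this theory belongs to the class (\ref{class}). The acceleration enters only through a term $e\,\bm a\times\sigma$ in $P$, with $e=-\partial_N(Nb_1)$. We have $\hat{\bm k}\times e_+=e_\times$ and $\hat{\bm k}\times e_\times=-e_+$, so this term contributes
\begin{equation}
\dd P(e_+,e_\times)=2e\,a_i\hat k^i .\label{eterm}
\end{equation}
Since $\dd P=0$ for all $a_i$, we need $e=0$.

The vectors $V^j$, $\varphi^k$ and $w^k$ are now covariant functions of $\sigma$ and of scalars. They vanish, because $\sigma$ is invariant under rotations by $\pi$ about its principal axes and no nonzero vector is. After subtracting the CS term, we are left with $U+F^{ij}R_{ij}$. This is parity even, so we can use the wave (\ref{cross}).

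We keep $\beta$ and $\beta'$ in Eq.~(\ref{L2}) for later use. The kinetic and gradient coefficients agree if and only if $\beta'=-\beta$ and $\tilde U$ equals the square bracket. The quantities $DN$ and $DH_i$ are arbitrary and occur only in $D\mu$. Hence $\mu=\mu(t)$.

By symmetry, the relation $p=\mu+3\beta\sigma_3$ holds for every permutation of the axes. Since $\sigma_3=-\sigma_1-\sigma_2$, it follows that
\begin{gather}
F_{ij}=\mu(t)K_{ij}-3\beta(\sigma^2)_{ij}+Xh_{ij},\label{Fsol}\\
\tilde U=2X+\dot\mu/N+\mu K-3\beta\,\sigma\cdot\sigma-6\beta\sigma_3^2,\label{Usol}
\end{gather}
for some scalar $X(t,N,K_{ij})$.

In the present case $\beta=0$, and Eq.~(\ref{id1}) absorbs $\mu$ into $X$. Thus $L\simeq U+XR$, and Eq.~(\ref{L2z}) requires $\tilde U+R\tilde X=2X$. At a point, $R$ can be varied through $\partial^2A_1$ without changing $N$ or $K_{ij}$. Therefore $\tilde X=0$ and $\tilde U=2X$.

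A symmetric function of the $H_i$ whose tilde vanishes has equal derivatives in all three variables, so it depends only on $K$. This applies to $X$. It then applies to $U-X\sigma\cdot\sigma$, because the tilde of $\sigma\cdot\sigma$ is 2. Hence $L\simeq X(\sigma\cdot\sigma+R)+Y$, with $X$ and $Y$ functions of $t,N,K$.

Conversely, the only third-order term in the second variation of this Lagrangian is proportional to $\delta K\,\delta R$. It is a product of inert operators, and contributes $O(\eta)$ to $\Delta$. The rest has order two, and its principal symbol on $u_0$ is $\frac14X(\omega^2-k^2)|\gamma|^2=0$.

\medskip\noindent\textbf{Result 3.} \emph{A theory in the class (\ref{class2}) is luminal on all backgrounds if and only if}
\begin{equation}
S_1\simeq S_{\rm CS}[\vartheta]+\int\dd t\,\dd^3x\,N\sqrt h\left[X(t,N,K)\left(\sigma_{ij}\sigma^{ij}+R\right)+Y(t,N,K)\right].\label{R3}
\end{equation}

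The luminal Horndeski and beyond-Horndeski theories of Refs.~\cite{CV,EZ} are special cases. They have $\vartheta=0$, $X=X(t,N)$, and $Y+\frac23XK^2$ linear in $K$.

\subsubsection{On parity-violating gravity}

Reflecting the background and the wave reverses the contribution of the parity-odd terms to $\cT^2-1$ and preserves that of the parity-even terms. At first order in the couplings the two sectors must therefore be luminal separately. No parity-even operator, of any derivative order, can repair Eq.~(\ref{Lodd}).

As before, $b$ must depend on $t$ alone, and we subtract the CS term. This shifts $g_0$ and leaves $b=0$. For a term $T(\sigma)\cdot B$ we have $\hat k_jQ^j=T\cdot(\hat{\bm k}\times\dd\sigma)$, and hence
\begin{equation}
\hat k_j\,\dd Q^j(e_+,e_\times)=-e_+\cdot\delta_+T-e_\times\cdot\delta_\times T,
\end{equation}
where $\delta_{+,\times}$ are the derivatives along $e_{+,\times}$. This equals $-2$ for $T=\sigma$ and vanishes for $T=\bm a\bm a$. For $T=\sigma^2$ it equals $2\sigma_{ij}\hat k^i\hat k^j$, since $(e_+^2)_{ij}=(e_\times^2)_{ij}=\frac12(h_{ij}-\hat k_i\hat k_j)$. Together with Eq.~(\ref{eterm}),
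\begin{equation}
\cT^2-1=\frac{2sk}{M^2}\left(-g_0-g_1K+g_2\,\sigma_{ij}\hat k^i\hat k^j+e\,a_i\hat k^i\right)+O(k^0).\label{biref}
\end{equation}
Luminality requires $g_0=g_1=g_2=e=0$.

It remains to examine $c\,B_{ij}a^ia^j$. After an integration by parts, its third-order term is proportional to $\delta N\,a^j\nabla^i\delta B_{ij}$, a product of inert operators. The rest has order two. Its principal symbol contributes to $\Delta$ through a real symmetric quadratic form in $\gamma$, which is linear in $a_ia_j$ and odd under reflections.

Under rotations about $\hat{\bm k}$, the symmetric square of $\gamma$ has helicities $0$ and $\pm4$, while $a_ia_j$ has helicities of magnitude at most 2. The only invariants are $|\gamma|^2a_ia^i$ and $|\gamma|^2(a_i\hat k^i)^2$. Both are even under reflections, so the form vanishes.

\medskip\noindent\textbf{Result 4.} \emph{With at most four derivatives, the parity-violating terms that are luminal on all backgrounds are exactly the sums of $S_{\rm CS}[\vartheta]$ and $c(t,N)B_{ij}a^ia^j$.}

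\medskip
Consider in particular the sum of the operators (\ref{GHops}), with $c_3+c_4=b(t)$ as required by Result 1. Equations (\ref{id2}) and (\ref{id3}) turn it into $S_{\rm CS}[\dot b/2]$ plus terms with $g_2=c_1+c_2$ and $e=-\partial_N(Nc_3)$. Therefore
\begin{equation}
\cT^2-1=\frac{2sk}{M^2}\left[(c_1+c_2)\,\sigma_{ij}\hat k^i\hat k^j-\partial_N(Nc_3)\,a_i\hat k^i\right]+O(k^0).
\end{equation}
The birefringence that was cancelled on FLRW returns at first order in the shear or the acceleration. It is absent on all backgrounds only when the sum is the CS term itself.

This failure is not an artifact of the expansion in the couplings. On a background of the form (\ref{cross}) with $A_1=A_2$, rotational symmetry decouples the two helicities moving along $z$ exactly. Both $\sigma_{33}$ and $a_3$ can be nonzero there, and the mismatch in Eq.~(\ref{biref}) appears in the exact helicity-odd part of the wave operator.

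\subsubsection{On the squared gradient of the extrinsic curvature}

On FLRW, Ref.~\cite{GH} allows a term $\mathcal G_2x^2$ in the kinetic function. It comes from $\nabla_kK_{ij}\nabla^kK^{ij}-R_{ij}R^{ij}$, which lies outside the class (\ref{class}). We test it on Bianchi I backgrounds with the definition of that reference, namely equality of the kinetic and gradient coefficients.

For the wave (\ref{cross}) on such a background, any parity-even Lagrangian with at most four derivatives reduces to Eq.~(\ref{Leven}), with $\beta=2\mathcal G_2$. Indeed, $a_i$ vanishes, while $R$, $\nabla_iK$ and $\nabla^jK_{ij}$ are of second order in $\psi$. The term $\nabla_kK_{ij}\nabla^iK^{kj}$ reduces by parts to a squared divergence and a term $F^{ij}R_{ij}$. Modulo these terms, $\nabla_kK_{ij}\nabla^kK^{ij}$ equals $B\cdot B$.

Now expand Eq.~(\ref{Usol}) to second order in $\sigma$ at fixed $K$. The only quartic invariant of $\sigma$ is $(\sigma\cdot\sigma)^2$, so the quadratic part of $\tilde U$ is a multiple of $\sigma\cdot\sigma$. The same is true of $X$. On a triaxial background $\sigma_3^2$ is independent of $\sigma\cdot\sigma$, and so $\beta=0$.

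\medskip\noindent\textbf{Result 5.} \emph{With at most four derivatives, $\cT=1$ on all Bianchi I backgrounds requires $\mathcal G_2=0$.}

\medskip
This mismatch is quadratic in the shear and does not grow with frequency, unlike Eq.~(\ref{biref}). It does have a structural consequence. Together, Results 4 and 5 leave only $\mathcal G=\mathcal G_0+\vartheta x/2N$ on flat FLRW. For $\vartheta\neq0$ one helicity becomes a ghost at large $k$, as in CS gravity \cite{DFK}. A positive $\mathcal G_2$ could remove this ghost on FLRW, but at this derivative order it spoils $\cT=1$ elsewhere.

\section{Conclusion}\label{sec:con}

We have solved the condition $\cT=1$ in spatially covariant gravity at all derivative orders on FLRW backgrounds of any curvature. The solutions, Eqs.~(\ref{R1a}) and (\ref{R1b}), form an infinite family that contains parity-violating operators of arbitrarily high order.

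General backgrounds are far more restrictive. In the class (\ref{class}), absence of dispersion integrates to the Lagrangian (\ref{R2}) and the CS term. In the class (\ref{class2}), luminality leaves the three functions of Eq.~(\ref{R3}). Up to four derivatives, parity violation is confined to the CS term and $B_{ij}a^ia^j$, and the latter does not affect tensor modes on FLRW. The extra parity-violating freedom found in Ref.~\cite{GH} is thus a property of the isotropic background.

On general backgrounds, sufficiency has been proved only to first order in the couplings and away from resonances. We have not classified Lagrangians nonlinear in the curvature there, beyond Results 4 and 5. For arbitrary dependence on $a_i$, we have treated only the dispersive part of the speed. We have not studied the stability of the scalar mode. Turning Eq.~(\ref{biref}) into a numerical bound would require a model of the shear and the acceleration of the preferred slices along the line of sight.

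\appendix

\section{Two-forms on the space of shears}

All forms below are taken at a fixed point of $\mathbb V$.

\medskip\noindent\textbf{Lemma 1.} \emph{If three two-forms $\alpha^j$ satisfy $\dd\sigma_{kj}\wedge\alpha^j=0$ for all $k$, then $\alpha^j=0$.}

\emph{Proof.} Write $f_1=\dd\sigma_{23}$, $f_2=\dd\sigma_{31}$, $f_3=\dd\sigma_{12}$, and $d_i=\dd\sigma_{ii}$ (no sum). The only linear relation is $d_1+d_2+d_3=0$. Omitting wedge signs, the equations are
\begin{equation}
d_1\alpha^1+f_3\alpha^2+f_2\alpha^3=0,\qquad f_3\alpha^1+d_2\alpha^2+f_1\alpha^3=0,\qquad f_2\alpha^1+f_1\alpha^2+d_3\alpha^3=0 .
\end{equation}
The rotations by $\pi$ about the axes split the 30 unknowns into four independent sectors. One has dimension 9. The other three have dimension 7 and are related by cyclic permutations. Below, $y_i$ denotes a linear combination of the $d_j$, and $m,m_i,n_i$ are numbers.

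In the first sector, $\alpha^1=f_1y_1+n_1f_2f_3$ and cyclically. The first equation gives $d_1y_1=0$ and $n_1d_1-y_2+y_3=0$. With their cyclic images, these imply $y_i=m_id_i$ and $n_1=-m_2=m_3$. Thus $m_3=-m_2$, $m_1=-m_3$ and $m_2=-m_1$, and all coefficients vanish.

In the second sector, $\alpha^1=m\,d_2d_3$, $\alpha^2=f_3y_2+n_2f_1f_2$ and $\alpha^3=f_2y_3+n_3f_3f_1$. The three equations give
\begin{equation}
n_2+n_3=0;\qquad m\,d_2d_3=d_2y_2,\quad y_3=-n_2d_2;\qquad m\,d_2d_3=d_3y_3,\quad y_2=n_3d_3 .
\end{equation}
Hence $m=n_3=n_2=-n_3$, and again everything vanishes. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{A two-form $\Omega$ with $\Omega(e_+,e_\times)=0$ for all frames is zero.}

\emph{Proof.} Identify complex vectors with $\mathrm{Sym}^2\mathbb C^2$, and the complexification of $\mathbb V$ with $\mathrm{Sym}^4\mathbb C^2$. A frame is described by a spinor $\xi=(\xi_0,\xi_1)$ and its conjugate $\zeta=(-\bar\xi_1,\bar\xi_0)$, with
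\begin{equation}
\hat{\bm k}\propto\xi\zeta,\qquad e_++ie_\times\propto\xi^4,\qquad e_+-ie_\times\propto\zeta^4 .
\end{equation}
The hypothesis is a polynomial identity in $\xi$ and $\bar\xi$. It therefore gives $\Omega(\xi^4,\zeta^4)=0$ for independent $\xi$ and $\zeta$. Fourth powers span $\mathrm{Sym}^4\mathbb C^2$, so $\Omega=0$. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Three two-forms $\Omega^j$ satisfy $\hat k_j\Omega^j(e_+,e_\times)=0$ for all frames if and only if $\Omega^k=\dd\sigma_{kj}\wedge v^j$. The one-forms $v^j$ are unique.}

\emph{Proof.} As in Lemma 2, the condition says that the polynomial $(\xi\zeta)_j\,\Omega^j(\xi^4,\zeta^4)$ vanishes. This defines a linear map from the 30-dimensional space of triples $\Omega^j$ to the antisymmetric polynomials of bidegree $(5,5)$ in $(\xi,\zeta)$, which form a space of dimension 15.

The map is onto. The components of $\xi\zeta$ span $\xi_0\zeta_0$, $\xi_1\zeta_1$ and $\xi_0\zeta_1+\xi_1\zeta_0$. The first two divide every monomial of bidegree $(5,5)$ except $\xi_0^5\zeta_1^5$ and $\xi_1^5\zeta_0^5$. These two follow from
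\begin{equation}
\xi_0^5\zeta_1^5=(\xi_0\zeta_1+\xi_1\zeta_0)\,\xi_0^4\zeta_1^4-(\xi_0\zeta_0)\,\xi_0^3\xi_1\zeta_1^4
\end{equation}
and its image under $\xi\leftrightarrow\zeta$. For an antisymmetric polynomial, the cofactors can be antisymmetrized. The kernel therefore has dimension 15.

The triples $\dd\sigma_{kj}\wedge v^j$ lie in the kernel, because $e_+$ and $e_\times$ are transverse. If such a triple vanishes, Lemma 1 applied to $v^j\wedge\nu$, for every one-form $\nu$, gives $v^j=0$. These triples thus form a space of dimension 15, which is the whole kernel. $\square$

\end{document}
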